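\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\mcC}{\mathcal C}
\newcommand{\mcJ}{\mathcal J}
\newcommand{\mcN}{\mathcal N}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\dist}{dist}

\title{Sharp heat kernel and gradient estimates on diamond fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an explicit formula for the heat kernel on every generalized diamond fractal, with no growth condition on its parameters, and characterize the times at which the kernel is continuous. The formula has only nonnegative terms. It yields matching upper and lower bounds, with absolute constants, for all times and all pairs of points. It also yields the gradient estimates $\Lip(P_tf)\le 2(\pi t)^{-1/2}\|f\|_\infty$ and $\Lip(P_tf)\le 2\Lip(f)$, whose constants are optimal on each diamond fractal. On regular diamonds we determine the exact logarithmic exponent in the on-diagonal lower bound at typical points.
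\end{abstract}
\maketitle

\section{Introduction}

Much of what is known about heat flow on the real line can be read off from the Gaussian kernel
\[
g_t(r)=\frac{1}{\sqrt{4\pi t}}\,e^{-r^2/4t}.
\]
For example, the associated semigroup satisfies
\begin{equation}\label{E:line}
\Lip(P_tf)\le\frac{1}{\sqrt{\pi t}}\|f\|_\infty,\qquad \Lip(P_tf)\le\Lip(f).
\end{equation}
On singular spaces, Gaussian bounds are usually derived from volume doubling and a Poincar\'e inequality, and estimates like \eqref{E:line} from a curvature condition. This paper concerns a family of spaces on which doubling fails and all vertices have infinite degree, but where these questions can still be answered exactly.

Diamond fractals are the scaling limits of the diamond hierarchical lattices of statistical mechanics. One starts with a circle. At step $k$, every edge is cut into $j_k$ equal pieces and each piece is replaced by $n_k$ parallel copies. We write $J_k=j_1\cdots j_k$ and $N_k=n_1\cdots n_k$.

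Hambly and Kumagai \cite{HK10} constructed the diffusion in the case $j_k=n_k=2$. They proved an upper bound $c_1t^{-1}\exp(-c_2d(x,y)^2/t)$ for its heat kernel, together with on-diagonal lower bounds. At almost every point their lower bound is of order $t^{-1}|\log t|^{-2-\varepsilon}$. Neroli \cite{Ner26} recently improved this to $t^{-1}|\log t|^{-1-\varepsilon}$, as part of a study of much more general iterated graph systems.

For general parameters, Alonso Ruiz \cite{AR18} computed the heat kernel of the approximating graphs and passed to the limit under the hypothesis
\begin{equation}\label{E:AR}
\lim_{k\to\infty}N_ke^{-J_k^2t}<\infty\qquad\text{for all small }t>0.
\end{equation}
She also raised the question of Bakry-\'Emery gradient estimates. In the sequel \cite{AR21} she obtained, under growth assumptions, uniform and Lipschitz bounds and a logarithmic Sobolev inequality. For regular diamonds her gradient estimate reads
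\begin{equation}\label{E:log}
\Lip(P_tf)\le C\,\frac{|\log t|}{\sqrt t}\,\|f\|_\infty\qquad\text{for small }t.
\end{equation}

The terms in the formula of \cite{AR18} have both signs, and estimating them one at a time loses their cancellation. Our starting point is to regroup them according to the coarsest level of vertices that the diffusion has visited. All terms then become nonnegative. The probabilistic picture behind this, in which a branch is chosen afresh at each visit to a vertex, is that of Walsh's Brownian motion \cite{BPY89} and of the construction of Barlow and Evans \cite{BE04}. We draw three consequences.

First, hypothesis \eqref{E:AR} can be dropped. The kernel exists and is explicit for all parameters, c.f.\ Theorem~\ref{T:formula}. It is continuous for $t>t_*$ and unbounded for $t<t_*$, where
\begin{equation}\label{E:tstar}
t_*:=\limsup_{k\to\infty}\frac{\log N_k}{J_k^2}\in[0,\infty].
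\end{equation}
Condition \eqref{E:AR} is the case $t_*=0$. The logarithmic Sobolev inequality holds exactly when $t_*<\infty$.

Second, Theorem~\ref{T:two} determines the kernel up to absolute constants, on and off the diagonal. Among its consequences are the lower bound $p_t(x,y)\ge g_t(d(x,y))$ and an upper bound with the same Gaussian exponent. On the $2$-$2$ diamond, the critical power of $|\log t|$ in the bounds of \cite{HK10,Ner26} turns out to be $-2/3$.

Third, the logarithm in \eqref{E:log} is not needed. On every diamond fractal, both inequalities in \eqref{E:line} hold with their right-hand sides doubled, and the factor $2$ cannot be lowered, c.f.\ Theorem~\ref{T:grad}. The pointwise Bakry-\'Emery inequality, on the other hand, fails for every finite exponent.

The paper is organized as follows. Section~\ref{S:setup} recalls the spaces and their semigroups, and Section~\ref{S:main} states the results. The formula is proved in Section~\ref{S:formula}, the two-sided estimates in Section~\ref{S:two} and the gradient estimates in Section~\ref{S:grad}. Section~\ref{S:regular} treats regular diamonds.

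\section{Diamond fractals and their approximations}\label{S:setup}

We describe the construction of \cite{AR18} in coordinates. Throughout, $\mcJ=\{j_k\}_{k\ge1}$ and $\mcN=\{n_k\}_{k\ge 1}$ are arbitrary sequences of integers $\ge2$. We set $J_0=N_0=1$ and $N_{-1}=0$, so that $N_k/2\le N_k-N_{k-1}\le N_k$ for $k\ge0$. The notation $A\asymp B$ means $C^{-1}B\le A\le CB$. Except in statements about regular diamonds, $C$ is an absolute constant.

\subsection{Inverse limit}
Let $\Sone=\R/2\pi\Z$, with distance $|\theta-\eta|$. For $k\ge1$ put $L_k=\pi/J_k$ and $G_k=L_k\Z$, regarded as a subset of $\Sone$ or of $\R$. Put $G_0=\emptyset$. The sets $G_k$ increase with $k$. The \emph{level} of a point $v\in\bigcup_kG_k$ is the least $r$ with $v\in G_r$. A \emph{$k$-interval} is a connected component of $\Sone\setminus G_k$.

\begin{definition}
Let $W=\prod_{k\ge1}\{1,\dots,n_k\}$. The diamond fractal $F_\infty$ is the quotient of $\Sone\times W$ in which $(\theta,w)$ and $(\theta,w')$ are identified when $w_k=w'_k$ for every $k$ with $\theta\notin G_k$. Its measure $\mu$ is the image of the product of Lebesgue measure and the uniform probability on $W$.
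\end{definition}

The same definition with words of length $i$ gives a metric graph $F_i$ with edges of length $L_i$. The space $F_\infty$ is the inverse limit of these graphs, and the projections $\Phi_i\colon F_\infty\to F_i$ truncate words. The metric $d$ on $F_\infty$ is the increasing limit of the geodesic metrics of the $F_i$, see \cite[Section 2.2]{AR21}. We always write $x=(\theta,w)$ and $y=(\eta,w')$.

\subsection{Cell structure}
An \emph{open $k$-cell} is the set of points whose angle lies in a given $k$-interval and whose first $k$ letters are prescribed. The only open $0$-cell is $F_\infty$.

\begin{definition}
Let $m=m(x,y)$ be the supremum of those $k\ge0$ for which $x$ and $y$ lie in a common open $k$-cell. For $1\le k\le m$, let $I_k$ be the $k$-interval containing $\theta$ and $\eta$. The pair $x,y$ is \emph{parallel} if $m<\infty$ and $\theta,\eta$ lie in a common $(m+1)$-interval.
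\end{definition}

In the language of \cite{AR18}, parallel points lie on different strands of one bundle. Note that $m<\infty$ whenever $x\ne y$.

The curves $s\mapsto(s,w)$ have unit speed, and $(v,w)=(v,w')$ if $v\in G_k$ and the words agree in their first $k-1$ letters. Hence
\begin{equation}\label{E:dupper}
d(x,y)\le|\theta-v|+|v-\eta|\qquad\text{if }v\in G_k\text{ and }w_l=w'_l\text{ for all }l<k.
\end{equation}
Conversely, a path whose angle avoids $G_{m+1}$ stays in one open $(m+1)$-cell. Therefore
\begin{equation}\label{E:d}
d(x,y)=\min_{v\in G_{m+1}}\big(|\theta-v|+|v-\eta|\big)\qquad\text{if }m<\infty.
\end{equation}
In particular, $d(x,y)=|\theta-\eta|$ unless the pair is parallel, in which case $d(x,y)\le L_{m+1}$.

\subsection{Heat semigroup}
All Brownian motions have generator $d^2/ds^2$. Let $q_t^I$ be the Dirichlet heat kernel of an interval $I$ and $q^0_t$ the heat kernel of $\Sone$. For $k\ge1$, let $q_t^k$ be the kernel of Brownian motion on $\Sone$ killed on $G_k$. It vanishes unless $\theta,\eta$ lie in a common $k$-interval, and on $(0,L_k)$ it equals
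\begin{equation}\label{E:sine}
q^k_t(\theta,\eta)=\frac{2J_k}{\pi}\sum_{l\ge1}e^{-l^2J_k^2t}\sin(lJ_k\theta)\sin(lJ_k\eta).
\end{equation}
Thus $q_t^k$ decreases to $q_t^\infty:=0$ as $k\to\infty$.

By \cite[Theorem 3.2]{AR18}, which needs no growth condition, the heat semigroup $P_t^{F_i}$ of the graph $F_i$ has the continuous kernel
\begin{equation}\label{E:finite}
p_t^{F_i}(\Phi_ix,\Phi_iy)=q_t^0(\theta,\eta)+\sum_{k=1}^i\big(N_k\one_{\{m\ge k\}}-N_{k-1}\one_{\{m\ge k-1\}}\big)q_t^k(\theta,\eta).
\end{equation}
These Markov semigroups are compatible with the projections, and the functions $f\circ\Phi_i$ with $f\in C(F_i)$, $i\ge1$, are dense in $C(F_\infty)$. Hence there is a unique Markov semigroup $\{P_t\}_{t\ge0}$ on $C(F_\infty)$ such that
\begin{equation}\label{E:intertwine}
P_t(f\circ\Phi_i)=(P_t^{F_i}f)\circ\Phi_i\qquad\text{for all }i\text{ and }f\in C(F_i).
\end{equation}
This is the heat semigroup of $F_\infty$ studied in \cite{AR18,AR21}.

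\section{Main results}\label{S:main}

All results in this section, except Corollary~\ref{C:regular}, hold for arbitrary $\mcJ$ and $\mcN$. The first one removes hypothesis \eqref{E:AR} from \cite[Theorem 3.4]{AR18}.

\begin{theorem}\label{T:formula}
For all $t>0$, $x\in F_\infty$ and $f\in C(F_\infty)$ we have $P_tf(x)=\int p_t(x,y)f(y)\,\mu(dy)$, where
\begin{equation}\label{E:formula}
p_t(x,y)=\sum_{k=0}^{m(x,y)}N_k\big(q_t^k(\theta,\eta)-q_t^{k+1}(\theta,\eta)\big).
\end{equation}
The kernel is symmetric, satisfies $p_t(x,y)\ge g_t(d(x,y))$, and is finite and jointly continuous in $(t,x,y)$ where $x\neq y$. For each $t>0$ the following are equivalent:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\sum_kN_kJ_ke^{-J_k^2t}<\infty$;
\item $p_t$ is finite and continuous on $F_\infty\times F_\infty$;
\item $p_t$ is essentially bounded;
\item $p_t(x,x)<\infty$ on a set of positive measure.
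\end{enumerate}
In particular, these properties hold for $t>t_*$ and fail for $t<t_*$.
\end{theorem}

Every value of $t_*$ occurs. For instance, $j_k=2$ and $n_k=\lceil\exp(c\,4^k)\rceil$ give $t_*=4c/3$.

\begin{corollary}\label{C:LSI}
The Dirichlet form of $\{P_t\}_{t\geq 0}$ satisfies a logarithmic Sobolev inequality with respect to $\mu/2\pi$ if and only if $t_*<\infty$.
\end{corollary}

To state the two-sided estimates, define for $I=(\alpha,\beta)$ of length $\ell$ and $\theta,\eta\in I$
\[
\omega_t^I(\theta,\eta)=\Big(1\wedge\frac{(\theta-\alpha)(\eta-\alpha)}{t}\Big)\Big(1\wedge\frac{(\beta-\theta)(\beta-\eta)}{t}\Big)\Big(1+\frac t{\ell^2}\Big)^{5/2}e^{-\pi^2t/\ell^2}.
\]
Since $j_{m+1}\ge2$, every $(m+1)$-interval has at least one endpoint of level $m+1$.

\begin{theorem}\label{T:two}
Let $t>0$ and $x,y\in F_\infty$. The following estimates hold with absolute constants.
\begin{enumerate}[label={\rm(\alph*)}]
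\item If the pair is not parallel, or if it is parallel and $t\ge L_{m+1}^2$, then
\[
p_t(x,y)\asymp g_t(d(x,y))\Big(1+\sqrt t+\sum_{k=1}^mN_k\,\omega_t^{I_k}(\theta,\eta)\Big).
\]
\item Suppose that the pair is parallel and $t<L^2$, where $L=L_{m+1}$. Let $u,v$ be the endpoints of the $(m+1)$-interval containing $\theta$ and $\eta$, with $u$ of level $m+1$ and $v$ of level $r\le m+1$. Then
\begin{align*}
p_t(x,y)\asymp{}&N_{r-1}\,g_t\big(|\theta-v|+|v-\eta|\big)\\
&+N_m\Big(1\wedge\frac{L|\theta-v|}t\Big)\Big(1\wedge\frac{L|\eta-v|}t\Big)g_t\big(|\theta-u|+|u-\eta|\big).
\end{align*}
\end{enumerate}
\end{theorem}

The two terms in (b) correspond to the two routes from $x$ to $y$. The longer route may dominate, because heat passing through a vertex of low level is shared among many more branches.

Since $\omega_t^I\le C$, the two theorems give
\[
g_t(d(x,y))\le p_t(x,y)\le CN_{m(x,y)}\,g_t(d(x,y))\qquad(x\ne y,\ t\le1).
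\]
So Varadhan's formula $-4t\log p_t(x,y)\to d(x,y)^2$ holds off the diagonal, even when $t_*=\infty$.

We turn to gradient estimates. We extend $P_t$ to bounded Borel functions through its kernel, and write $|\nabla f|$ for the local Lipschitz constant of $f$.

\begin{theorem}\label{T:grad}
Let $t>0$.
\begin{enumerate}[label={\rm(\roman*)}]
\item For all $x,y\in F_\infty$,
\begin{equation}\label{E:TV}
\frac12\int|p_t(x,z)-p_t(y,z)|\,\mu(dz)\le\erf\Big(\frac{d(x,y)}{2\sqrt t}\Big).
\end{equation}
Consequently $\Lip(P_tf)\le 2(\pi t)^{-1/2}\|f\|_\infty$ for every bounded Borel function $f$.
\item $\Lip(P_tf)\le2\Lip(f)$ for every Lipschitz function $f$.
\end{enumerate}
These bounds are optimal on every diamond fractal as $t\to0$: inequality \eqref{E:TV} for each fixed value of $d(x,y)/\sqrt t$, and both constants $2$. Moreover, there are no $p\in[1,\infty)$ and $C<\infty$ such that
\begin{equation}\label{E:BE}
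|\nabla P_tf|^p\le C\,P_t(|\nabla f|^p)\qquad\mu\text{-a.e.}
\end{equation}
for all Lipschitz $f$ and all $t\in(0,1]$.
\end{theorem}

Part (i) is the weak Bakry-\'Emery estimate asked about in \cite[Section 6.2]{AR18}. It shows that the strong Feller property holds even if $p_t$ is unbounded for every $t$. Part (ii) is the case $p=\infty$ of \eqref{E:BE}.

\begin{corollary}\label{C:regular}
Let $j_k=j$ and $n_k=n$ for all $k$, and set $\nu=\log n/\log j$. There is $C=C(j,n)$ such that
\begin{equation}\label{E:reg}
g_t(d(x,y))\le p_t(x,y)\le Ct^{-\nu/2}g_t(d(x,y))\qquad(x,y\in F_\infty,\ 0<t\le1).
\end{equation}
Furthermore, for $\mu$-almost every $x$,
\[
\liminf_{t\to0}\,|\log t|^{\gamma}\,t^{(1+\nu)/2}p_t(x,x)=
\begin{cases}\infty&\text{if }\gamma>\frac{2\nu}{\nu+2},\\[2pt] 0&\text{if }\gamma\le\frac{2\nu}{\nu+2}.\end{cases}
\]
\end{corollary}

For the $2$-$2$ diamond, $\nu=1$ and the critical exponent is $2/3$.

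\section{Heat kernel on diamond fractals}\label{S:formula}

Fix $t>0$ and $x=(\theta,w)$. Let $B$ be a Brownian motion started at $\theta$, and let $U$ be an independent uniform element of $W$. Define
\begin{equation}\label{E:X}
K=\max\{k\ge0: B[0,t]\cap G_k=\emptyset\},\qquad X=(B_t,\ w_1\dots w_KU_{K+1}U_{K+2}\dots).
\end{equation}
Almost surely $K$ is finite, because $B[0,t]$ is a nondegenerate interval and $\bigcup_kG_k$ is dense.

\begin{lemma}\label{L:law}
The law of $X$ is $p_t(x,y)\,\mu(dy)$, with $p_t$ given by \eqref{E:formula}. Moreover, $P_tf(x)=\EE f(X)$ for $f\in C(F_\infty)$.
\end{lemma}

\begin{proof}
We have $\PP(K=k,\,B_t\in d\eta)=(q_t^k-q_t^{k+1})(\theta,\eta)\,d\eta$, and this vanishes unless $\theta,\eta$ lie in a common $k$-interval. Given $B$, on $\{K=k\}$, the word of $X$ has density $N_k\one_{\{w'_l=w_l\text{ for }l\le k\}}$ with respect to the uniform measure. Summing over $k$ gives \eqref{E:formula}.

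In the same way, $\Phi_iX$ has density
\[
\sum_{k<i}\one_{\{m\ge k\}}N_k(q_t^k-q_t^{k+1})+\one_{\{m\ge i\}}N_iq_t^i.
\]
Collecting the coefficient of each $q_t^k$ gives \eqref{E:finite}. By \eqref{E:intertwine}, $\EE f(X)=P_tf(x)$ when $f$ factors through some $\Phi_i$. The general case follows by density.
\end{proof}

Writing $N_k=\sum_{l\le k}(N_l-N_{l-1})$ and exchanging two nonnegative sums, we obtain a second form of the kernel, valid also for $m=\infty$:
\begin{equation}\label{E:second}
p_t(x,y)=\sum_{l=0}^m(N_l-N_{l-1})\big(q_t^l-q_t^{m+1}\big)(\theta,\eta).
\end{equation}
It shows that $p_t(x,y)$ is the limit of \eqref{E:finite} as $i\to\infty$, and that it equals \eqref{E:finite} once $i>m$.

\begin{proof}[Proof of Theorem~\ref{T:formula}]
The formula is Lemma~\ref{L:law}, and symmetry is evident. If $d(x,y)>L_i$, then $m<i$. So on the open set $\{d>L_i\}$ the kernel coincides with \eqref{E:finite}, which is jointly continuous.

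The term $l=0$ of \eqref{E:second} gives $p_t\ge q_t^0-q_t^{m+1}$. If $m=\infty$, this is at least $g_t(0)$. If $m<\infty$, it is the density of the paths that meet $G_{m+1}$. Choose a minimizer $v$ in \eqref{E:d} and lift to $\R$. By the reflection principle, the paths through $v$ alone contribute $g_t(d(x,y))$.

(i)$\Rightarrow$(ii). The terms of \eqref{E:finite} are continuous on $F_\infty\times F_\infty$. By \eqref{E:sine} the $k$-th term is at most $C_tN_kJ_ke^{-J_k^2t}$ in absolute value, so the series converges uniformly.

(ii)$\Rightarrow$(iii) holds by compactness.

(iii)$\Rightarrow$(iv). The kernel $p_t^{F_i}$ is obtained from $p_t$ by averaging over the letters beyond the $i$-th. Being continuous, it is bounded everywhere by $\|p_t\|_{L^\infty}$. Letting $i\to\infty$ bounds $p_t(x,x)$ for all $x$.

(iv)$\Rightarrow$(i). By \eqref{E:second} and \eqref{E:sine},
\[
p_t(x,x)\ge\frac1\pi\sum_{k\ge1}N_kJ_ke^{-J_k^2t}\sin^2(J_k\theta).
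\]
By (iv), the right-hand side is bounded on a set $S\subset\Sone$ of positive measure. Integrate over $S$, and use that $\int_S\sin^2(J_k\theta)\,d\theta\to|S|/2$ by the Riemann--Lebesgue lemma.

The last assertion follows from (i), since $J_k\ge2^k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:LSI}]
The diameter of $F_\infty$ is $\pi$, so $p_t\ge g_t(\pi)>0$ and the semigroup has a spectral gap. For a symmetric Markov semigroup on a probability space with a spectral gap, the logarithmic Sobolev inequality holds if and only if $\|P_t\|_{L^2\to L^4}<\infty$ for some $t>0$. This is a consequence of the theorems of Gross and Rothaus, see \cite[Sections 5.1--5.2]{BGL14}.

If $t_*<\infty$, then $p_t$ is bounded for large $t$ and the condition holds. Conversely, let $\mcC$ be an open $k$-cell and $f=|\sin(J_k\theta)|\one_{\mcC}$. Restricting to $\{K\ge k\}$ in Lemma~\ref{L:law} gives $P_tf\ge e^{-J_k^2t}f$. Since $\mu(\mcC)=\pi/(N_kJ_k)$,
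\[
\|P_t\|_{L^2\to L^4}\ge c\,(N_kJ_k)^{1/4}e^{-J_k^2t}\qquad\text{for all }k\ge1.
\]
If the left-hand side is finite, then $t_*\le4t$.
\end{proof}

\section{Two-sided estimates}\label{S:two}

We use the following theorem of Py\'c, Serafin and \.Zak: for every bounded interval $I$,
\begin{equation}\label{E:PSZ}
q_t^I(\theta,\eta)\asymp\omega_t^I(\theta,\eta)\,g_t(\theta-\eta)\qquad(t>0,\ \theta,\eta\in I).
\end{equation}
This is \cite[Theorem 10]{PSZ15}, after cancelling the explicit Doob transform factor that appears there and doubling time. We also use the elementary estimate
\begin{equation}\label{E:circle}
q_t^0(\theta,\eta)=\sum_{i\in\Z}g_t(\theta-\eta+2\pi i)\asymp(1+\sqrt t)\,g_t(|\theta-\eta|).
\end{equation}
By \eqref{E:second}, it remains to estimate the differences $q_t^l-q_t^{m+1}$.

\begin{lemma}\label{L:diff}
Let $\theta,\eta\in(0,L)$ and set
\[
\gamma_0=g_t(\theta+\eta),\qquad\gamma_L=g_t(2L-\theta-\eta),\qquad\omega=\Big(1\wedge\frac{L\theta}t\Big)\Big(1\wedge\frac{L\eta}t\Big).
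\]
With all kernels evaluated at $(\theta,\eta)$, the following hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $t\ge L^2$, then $q_t^{(0,L)}\le\frac12q_t^{(0,2L)}$.
\item If $t<L^2$ and $\beta\ge2L$, then $q_t^{(0,\beta)}-q_t^{(0,L)}\asymp\omega\gamma_L$.
\item If $t<L^2$, then $q_t^{(-L,2L)}-q_t^{(0,L)}\ge c\,(\gamma_0+\gamma_L)$. If also $L\le\pi/2$, then $q_t^0-q_t^{(0,L)}\le C(\gamma_0+\gamma_L)$.
\item $\gamma_L\le e\gamma_0+\omega\gamma_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By scaling take $L=\pi$, and put $s=\sin(\theta/2)\sin(\eta/2)$. The eigenfunction expansions and the inequality $|\sin l\varphi|\le l|\sin\varphi|$ give
\[
q_t^{(0,\pi)}\le\frac{8s}\pi\sum_{l\ge1}l^2e^{-l^2t},\qquad q_t^{(0,2\pi)}\ge\frac s\pi\Big(e^{-t/4}-\sum_{l\ge2}l^2e^{-l^2t/4}\Big).
\]
For $t\ge\pi^2$ we have $e^{-3t/4}<10^{-3}$, and the claim follows.

(ii) Let $\ell=2^iL$ with $i\ge0$. The reflection principle at $\ell$ and \eqref{E:PSZ} give
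\[
(q_t^{(0,2\ell)}-q_t^{(0,\ell)})(\theta,\eta)=q_t^{(0,2\ell)}(\theta,2\ell-\eta)\asymp\Big(1\wedge\frac{\ell\theta}t\Big)\Big(1\wedge\frac{\ell\eta}t\Big)g_t(2\ell-\theta-\eta).
\]
For $i=0$ the right-hand side is $\omega\gamma_L$, which proves the lower bound. For general $i$ it is at most $4^ie^{-(2^i-1)^2}\omega\gamma_L$, because $t<L^2$. Summing over $i$ proves the upper bound.

(iii) For the lower bound we may assume by symmetry that $\theta+\eta\le L$ and $\eta\le\theta$. Then $\gamma_0\ge\gamma_L$ and $\eta\le L/2$. As functions of $(t,\eta)\in(0,\infty)\times(0,L)$, both
\[
(q_t^{(-L,2L)}-q_t^{(0,L)})(\theta,\eta)\qquad\text{and}\qquad q_t^{(-L,2L)}(\theta,-\eta)
\]
solve the heat equation with zero initial data. They agree at $\eta=0$. At $\eta=L$ the first is nonnegative and the second vanishes. By the maximum principle the first dominates the second, and the second is comparable to $\gamma_0$ by \eqref{E:PSZ}.

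For the upper bound, a path on $\R$ that leaves $(0,L)$ meets $0$ or $L$. Hence $g_t(\theta-\eta)-q_t^{(0,L)}\le\gamma_0+\gamma_L$. The remaining terms of \eqref{E:circle} add up to at most
\[
\sum_{i\ne0}g_t(3Li)\le Cg_t(L)\le C\max(\gamma_0,\gamma_L).
\]

(iv) This is clear if $\omega=1$. Otherwise $\theta+\eta\le L+t/L$, so that $\gamma_L/\gamma_0=e^{L(\theta+\eta-L)/t}\le e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:two}]
(a) If the pair is not parallel, then $q_t^{m+1}(\theta,\eta)=0$ and $d(x,y)=|\theta-\eta|$.

Suppose it is parallel and $t\ge L_{m+1}^2$. The $m$-interval containing $\theta,\eta$ contains their $(m+1)$-interval together with an adjacent one. Lemma~\ref{L:diff}(i) therefore gives $q_t^{m+1}\le\frac12q_t^m\le\frac12q_t^l$ for $l\le m$. Also $g_t(|\theta-\eta|)\asymp g_t(d(x,y))$, since both distances are at most $\sqrt t$.

In both cases \eqref{E:second} yields $p_t\asymp\sum_{l\le m}N_lq_t^l$. Now apply \eqref{E:PSZ} and \eqref{E:circle}.

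(b) Choose coordinates in which $v=0$ and $u=L$. If $l<r$, then neither endpoint lies in $G_l$, so $q_t^{(-L,2L)}\le q_t^l\le q_t^0$. By Lemma~\ref{L:diff}(iii) and (iv),
\[
q_t^l-q_t^{m+1}\asymp\gamma_0+\gamma_L\asymp\gamma_0+\omega\gamma_L.
\]
If $r\le l\le m$, then $I_l=(0,\beta)$ with $\beta\ge2L$, and Lemma~\ref{L:diff}(ii) gives $q_t^l-q_t^{m+1}\asymp\omega\gamma_L$. Inserting these estimates in \eqref{E:second},
\[
p_t(x,y)\asymp N_{r-1}(\gamma_0+\omega\gamma_L)+(N_m-N_{r-1})\,\omega\gamma_L=N_{r-1}\gamma_0+N_m\omega\gamma_L.\qedhere
\]
\end{proof}

\section{Gradient estimates}\label{S:grad}

We couple the angles by reflection, as in \cite{LR86}; the use of this coupling for gradient estimates goes back to \cite{Cra91}. The new difficulty is that the two paths may visit different vertices before they meet, so that their words disagree. This can happen at every level, and the point is to sum over the levels without loss.

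\subsection{Mirror coupling}
Write $\PP_s$ for the law of Brownian motion on $\R$ started at $s$, and $T_a$ for the hitting time of $a$. Recall that $\PP_0(T_a>t)=\erf(|a|/2\sqrt t)$.

Given $x$ and $y$, lift their angles to $\R$ so that their distance is preserved. Translate $\R$, together with the grids $G_k$, so that the angles become $\delta$ and $-\delta$, where $2\delta=|\theta-\eta|$. Here we exchange $x$ and $y$ if necessary.

Let $Z^+$ be a Brownian motion started at $\delta$, and let $\zeta$ be its hitting time of $0$. Put $Z^-=-Z^+$ before $\zeta$ and $Z^-=Z^+$ afterwards. Define $K^+,X$ from $(Z^+,w)$ and $K^-,Y$ from $(Z^-,w')$ by \eqref{E:X}, using the \emph{same} word $U$. By Lemma~\ref{L:law}, $X$ and $Y$ have densities $p_t(x,\cdot)$ and $p_t(y,\cdot)$.

Set $H=\max_{s\le t\wedge\zeta}Z_s^+\ge\delta$. For $a>0$ with $\delta\le a<b\le\infty$, define
\[
A_{a,b}=\{H\ge a,\ Z^+[0,t]\subset(-a,b)\},\qquad A'_{a,b}=\{H\ge a,\ Z^-[0,t]\subset(-b,a)\}.
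\]
These events have the same probability, because $(Z^+,Z^-)$ and $(-Z^-,-Z^+)$ have the same law. If $Z^-$ stays in $(-a,b)$ up to time $t$, then so does $Z^+$. The event $A_{a,b}$ is precisely the event that $Z^+$ stays in this interval and $Z^-$ does not.

Let $D_k$ be the event that exactly one of $Z^+[0,t]$ and $Z^-[0,t]$ meets $G_k$. Put $a_k=\dist(0,G_k)$ and $b_k=L_k-a_k\ge a_k$. If $a_k<b_k$, then $G_k$ has a unique point $v_k$ nearest to $0$, and its other points are at distance at least $b_k$ from $0$. Since the grids are nested, for $k<l$ we have
\begin{equation}\label{E:nest}
\text{either}\quad a_k\ge b_l,\qquad\text{or}\quad a_k=a_l<b_l<b_k\ \text{ and }\ v_k=v_l.
\end{equation}

\subsection{Total variation}
The next inequality makes the sum over levels telescope.

\begin{lemma}\label{L:tele}
For $a>0$ and $\delta\le a<b<\infty$, we have $\PP(A_{a,b})\le\PP(A_{a,\infty})-\PP(A_{b,\infty})$.
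\end{lemma}

\begin{proof}
Let $S(s)=\PP_s(T_{-a}\wedge T_b>t)$ and $h(s)=\PP_s(T_{-a}\vee T_b\le t)$. By inclusion and exclusion,
\[
S(s)=\PP_s(T_{-a}>t)+\PP_s(T_b>t)-1+h(s).
\]
The description of $A_{a,b}$ above gives $\PP(A_{a,b})=S(\delta)-S(-\delta)$. Likewise, using symmetry for the second identity,
\begin{align*}
\PP(A_{a,\infty})&=\PP_\delta(T_{-a}>t)-\PP_{-\delta}(T_{-a}>t),\\
\PP(A_{b,\infty})&=\PP_{-\delta}(T_b>t)-\PP_\delta(T_b>t).
\end{align*}
So it suffices to show that $h(\delta)\le h(-\delta)$. By the strong Markov property, $T_{-a}\vee T_b$ is the exit time from $(-a,b)$ plus an independent passage time over the distance $a+b$. The exit time of $Z^+$ is at least that of $Z^-$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:grad}\,{\rm(i)}]
Let $x\ne y$ and $\rho=d(x,y)/2\ge\delta$. If the pair is not parallel, then $\rho=\delta$ and $a_{m+1}\le\rho$. If it is parallel, then $a_{m+1}=\rho$ by \eqref{E:d}. After a reflection we may assume that $-a_{m+1}\in G_{m+1}$.

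The words $w,w'$ agree in their first $m$ letters. Hence $X=Y$ on the event
\[
\Omega=\{\zeta\le t,\ K^+=K^-\le m\}.
\]

Consider the nonempty intervals among $[\rho\vee a_k,b_k)$, $1\le k\le m+1$. By \eqref{E:nest}, two of them are either disjoint, or nested with the same left endpoint and the same $v_k$. Complete the maximal ones to a partition $\rho=c_0<c_1<\dots<c_M=\infty$ of $[\rho,\infty)$. Let $A_i=A'_{c_i,c_{i+1}}$ if $[c_i,c_{i+1})$ is a maximal interval with $v_k>0$, and $A_i=A_{c_i,c_{i+1}}$ otherwise. Finally, let $A_*=\{H<\rho,\ Z^+[0,t]\subset(-\rho,\infty)\}$. We claim that
\begin{equation}\label{E:cover}
\Omega^c\subset A_*\cup A_0\cup\dots\cup A_{M-1}.
\end{equation}
There are three cases.

\emph{Case 1: $H<\rho$.} Then $\delta<\rho$, so the pair is parallel and $-\rho\in G_{m+1}$. Before $t\wedge\zeta$, neither path meets $G_{m+1}$. Outside $A_*$, the path $Z^+$ reaches $-\rho$ by time $t$, necessarily after $\zeta$. Thus $\Omega$ occurs.

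\emph{Case 2: $H\ge\rho$ and $\zeta>t$.} Choose $i$ with $c_i\le H<c_{i+1}$. Then $Z^+[0,t]\subset(0,c_{i+1})$ and $Z^-[0,t]\subset(-c_{i+1},0)$, so $A_i$ occurs.

\emph{Case 3: $H\ge\rho$ and $\zeta\le t$.} The two ranges are $R\cup[0,H]$ and $R\cup[-H,0]$, where $R=Z^+[\zeta,t]$. The second meets $G_{m+1}$. So if $\Omega$ fails, then $D_k$ occurs for some $k\le m+1$. This forces $R\cap G_k=\emptyset$ and $0<a_k\le H<b_k$. Let $[c_i,c_{i+1})$ be the maximal interval containing $[\rho\vee a_k,b_k)$, so that $a_k\le c_i\le H$ and $b_k\le c_{i+1}$. If $v_k<0$, then $Z^+[0,t]\subset(-a_k,b_k)$. If $v_k>0$, then $Z^-[0,t]\subset(-b_k,a_k)$. Either way $A_i$ occurs.

This proves \eqref{E:cover}. By Lemma~\ref{L:tele}, $\sum_i\PP(A_i)\le\PP(A_{\rho,\infty})$. Therefore
\[
\PP(X\ne Y)\le\PP(A_*)+\PP(A_{\rho,\infty})=\PP_\delta(T_{-\rho}>t)=\erf\Big(\frac{\rho+\delta}{2\sqrt t}\Big)\le\erf\Big(\frac{d(x,y)}{2\sqrt t}\Big),
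\]
which gives \eqref{E:TV}. The Lipschitz bound follows from $\erf(s)\le2s/\sqrt\pi$.
\end{proof}

\subsection{Lipschitz functions}
When the words of $X$ and $Y$ disagree, joining the two points may require a detour through a vertex. The next lemma bounds its expected length.

\begin{lemma}\label{L:detour}
Let $0<\delta<a<b<\infty$, $L=a+b$ and $\tau(z)=\dist(z,\R\setminus(-a,b))$. Then for all $t>0$,
\begin{equation}\label{E:detour}
2\,\EE\big[\tau(Z_t^-);A_{a,b}\big]\le\int_{-\delta}^\delta\PP_s\big(T_{-a}\le t<T_{-a-L}\wedge T_b\big)\,ds.
\end{equation}
\end{lemma}

\begin{proof}
We take Laplace transforms in $t$ with parameter $\kappa^2$, and abbreviate $[s]=\sinh(\kappa s)$. Recall the following standard facts for $\alpha<s\le z<\beta$.
\begin{itemize}[leftmargin=2em]
\item $\EE_s[e^{-\kappa^2T_\beta};T_\beta<T_\alpha]=[s-\alpha]/[\beta-\alpha]$.
\item The transform of $q_t^{(\alpha,\beta)}(s,z)$ is $\Gamma^{(\alpha,\beta)}(s,z)=[s-\alpha][\beta-z]/(\kappa[\beta-\alpha])$.
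\item The transform of $\varphi_\ell(t):=\PP_0(T_{-\ell}\wedge T_\ell>t)$ is $\hat\varphi_\ell=\kappa^{-2}(1-1/\cosh\kappa\ell)$.
\end{itemize}

On $A_{a,b}$, the path $Z^-$ first reaches $-a$ before $0$. It then stays in $(-b,0)$ until it hits $0$, and afterwards stays in $(-a,b)$. By the strong Markov property, the density of $Z_t^-$ on $A_{a,b}$ at $z\in(-a,b)$ has transform
\[
\frac{[\delta]}{[a]}\Big(\one_{\{z<0\}}\Gamma^{(-b,0)}(-a,z)+\frac{[b-a]}{[b]}\Gamma^{(-a,b)}(0,z)\Big)=\frac{[\delta][b-a]}{\kappa[b]}\cdot\frac{[b-z]}{[L]}.
\]
For $z<0$ we used the identity $[-z][L]+[z+a][b]=[a][b-z]$. Two integrations by parts give $\int\tau(z)[b-z]/[L]\,dz=\hat\varphi_{L/2}$. So the left-hand side of \eqref{E:detour} has transform $\hat\sigma_1\hat\varphi_{L/2}$, where
\[
\hat\sigma_1=\frac{2[\delta][b-a]}{\kappa[b]}=2\,\Gamma^{(0,b)}(\delta,a).
\]
By the strong Markov property at $T_{-a}$, the right-hand side has transform $\hat\sigma_2\hat\varphi_L$, where
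\[
\hat\sigma_2=\int_{-\delta}^\delta\frac{[b-s]}{[L]}\,ds=\frac{2[\delta][b]}{\kappa[L]}.
\]
Since $[b]^2-[b-a][b+a]=[a]^2$,
\[
\hat\sigma_2-\hat\sigma_1=2\,\Gamma^{(0,L)}(\delta,b)\cdot\frac{[a]}{[b]}.
\]
This is a product of Laplace transforms of positive measures. Hence $\hat\sigma_1$ and $\hat\sigma_2$ are the transforms of measures $0\le\sigma_1\le\sigma_2$. As $\varphi_{L/2}\le\varphi_L$, we get $\sigma_1*\varphi_{L/2}\le\sigma_2*\varphi_L$. This is \eqref{E:detour} for almost every $t$, and both sides are continuous in $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:grad}\,{\rm(ii)}]
Let $\Lip(f)\le1$ and $\pi_i(\theta,w)=(\theta,w_1\dots w_i11\dots)$. By \eqref{E:dupper}, $f_i=f\circ\pi_i$ converges uniformly to $f$. So it suffices to show that the continuous function $P_tf_i$ is $2$-Lipschitz.

By \eqref{E:d}, any two points are joined by a geodesic made of two arcs, each with a constant word. Cut these arcs at $G_i$. By continuity, we need only treat $x,y$ with $w=w'$ whose angles span a closed arc disjoint from $G_i$. Then $d(x,y)=2\delta$, and $a_k>\delta$ for $k\le i$.

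For such $k$, the event $D_k$ is empty if $a_k=b_k$. Otherwise it equals $A_{a_k,b_k}$ if $v_k<0$, and $A'_{a_k,b_k}$ if $v_k>0$. If none of $D_1,\dots,D_i$ occurs, then $\pi_iX$ and $\pi_iY$ have the same word, and their distance is at most $|Z_t^+-Z_t^-|$.

Otherwise let $k$ be the first index for which $D_k$ occurs. If $k>1$ and $a_k=a_{k-1}$, then $D_k\subset D_{k-1}$ by \eqref{E:nest}. Therefore $k$ belongs to
\[
\mathcal R=\{k\le i:\ a_k<b_k,\text{ and }k=1\text{ or }a_k<a_{k-1}\}.
\]
The two words agree in their first $k-1$ letters. Suppose $v_k<0$, and let $\tau_k$ be the function of Lemma~\ref{L:detour} for $(-a_k,b_k)$. We have $Z_t^-\le Z_t^+$ and $Z^+_t\in(-a_k,b_k)$. Apply \eqref{E:dupper} with $v=-a_k$ if $Z_t^-\le-a_k$, and otherwise with the point of $G_k$ nearest to $Z_t^-$. This gives
\[
d(\pi_iX,\pi_iY)\le|Z_t^+-Z_t^-|+2\tau_k(Z_t^-).
\]
The case $v_k>0$ is the mirror image.

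Let $V_k$ be the event that the range of a Brownian path up to time $t$ meets $G_k$ exactly in $\{v_k\}$. This is the event on the right of \eqref{E:detour}, or its mirror image. Optional stopping gives $\EE|Z_t^+-Z_t^-|=2\delta$. By Lemma~\ref{L:detour},
\[
\EE\,d(\pi_iX,\pi_iY)\le2\delta+\int_{-\delta}^\delta\sum_{k\in\mathcal R}\PP_s(V_k)\,ds.
\]
If $k<l$ belong to $\mathcal R$, then $a_l<a_k$, so $v_k\in G_l\setminus\{v_l\}$ and $V_k\cap V_l=\emptyset$. The sum is thus at most $1$. We conclude that $|P_tf_i(x)-P_tf_i(y)|\le4\delta=2d(x,y)$.
\end{proof}

\subsection{Optimality}
We return to the original angular coordinate and test the inequalities near a vertex. Baudoin and Kelleher \cite{BK19} used such a local argument to show that, on metric graphs, the constant in \eqref{E:BE} must grow with the degree.

\begin{proof}[End of the proof of Theorem~\ref{T:grad}]
Fix $k\ge1$ and $w\in W$. Let $\mcC$ be the open $k$-cell over $(0,L_k)$ with letters $w_1,\dots,w_k$, and let $o=(0,w)$. Starting from $o$ we have $K=0$, so
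\begin{equation}\label{E:vertex}
P_t\one_{\mcC}(o)\le1/N_k.
\end{equation}
For $c>0$ let $y_t=(c\sqrt t,w)$. Then
\[
P_t\one_{\mcC}(y_t)\ge\PP_{c\sqrt t}(T_0\wedge T_{L_k}>t)\longrightarrow\erf(c/2)\qquad\text{as }t\to0.
\]
Since $k$ is arbitrary, \eqref{E:TV} is asymptotically attained by the pair $o,y_t$. Taking $f=2\cdot\one_{\mcC}-1$ and letting $c\to0$ shows that the constant $2/\sqrt\pi$ is optimal.

Next let $\tau(\theta)=\dist(\theta,G_k)$ and $h=\tau\one_{\mcC}$. On $\mcC$, \eqref{E:finite} gives
\[
P_th(\theta,w)=\sum_{l=0}^k\frac{N_l-N_{l-1}}{N_k}\int_0^{L_k}q_t^l(\theta,\eta)\tau(\eta)\,d\eta,
\]
which is smooth in $\theta\in[0,L_k]$. For $l\ge1$, the $\theta$-derivative of the integral is the Neumann semigroup of $(0,L_l)$ applied to $\tau'\one_{(0,L_k)}$. At $\theta=0$ it tends to $1$ as $t\to0$. For $l=0$ the corresponding limit is $1/2$. Hence
\begin{equation}\label{E:slope}
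\lim_{t\to0}\partial_\theta P_th(0+,w)=1-\frac1{2N_k}.
\end{equation}
The function $f=2h-\tau$ equals $\tau$ on $\mcC$ and $-\tau$ elsewhere, so it is $1$-Lipschitz. Since $P_t\tau$ is a smooth even function of $\theta$, the slope of $P_tf$ at $o$ along $\mcC$ tends to $2-1/N_k$. So the constant in (ii) is optimal.

Finally, $|\nabla h|=\one_{\mcC}$ almost everywhere. Fix a small $t$. By \eqref{E:vertex}, \eqref{E:slope} and continuity, at all points of $\mcC$ with sufficiently small angle we have
\[
|\nabla P_th|\ge\tfrac12\qquad\text{and}\qquad P_t(|\nabla h|^p)\le2/N_k.
\]
These points form a set of positive measure. Thus \eqref{E:BE} would force $C\ge2^{-p-1}N_k$ for every $k$.
\end{proof}

\section{Regular diamond fractals}\label{S:regular}

In this section $j_k=j$ and $n_k=n$, so that $N_k=J_k^\nu$. Constants may depend on $j$ and $n$.

\begin{proof}[Proof of Corollary~\ref{C:regular}]
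The lower bound in \eqref{E:reg} is part of Theorem~\ref{T:formula}. For the upper bound, in case (a) of Theorem~\ref{T:two} use
\[
\sum_{k\geq 1}J_k^\nu(1+J_k^2t)^{5/2}e^{-J_k^2t}\le Ct^{-\nu/2}.
\]
In case (b), both Gaussians are at most $g_t(d(x,y))$, and $N_m\le(\pi/L_{m+1})^\nu\le Ct^{-\nu/2}$.

We now consider the diagonal. Let $\theta\notin\bigcup_kG_k$ and $a_k=\dist(\theta,G_k)$. For $t\le L_1^2$, Theorem~\ref{T:two}(a) gives
\[
\sqrt t\,p_t(x,x)\asymp1+\sum_{k\ge1}n^k\Big(1\wedge\frac{a_k^2}t\Big)(1+J_k^2t)^{3/2}e^{-J_k^2t}.
\]
Choose $i$ with $L_{i+1}^2<t\le L_i^2$, and let $r\le i$ be the level of the point of $G_i$ nearest to $\theta$. Then $a_k\ge L_i/2$ for $k<r$, and $a_k=a_r$ for $r\le k\le i$. For $k>i$ we have $a_k\le a_i$, so these terms add up to at most a constant times the $i$-th term. Consequently
\begin{equation}\label{E:diag}
t^{(1+\nu)/2}p_t(x,x)\asymp\Big(\frac{L_i}{L_r}\Big)^\nu+\Big(\frac{a_r}{L_i}\Big)^2.
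\end{equation}

Put $\gamma_*=2\nu/(\nu+2)$ and $\varepsilon_l=a_l/L_l$. Each $\varepsilon_l$ is uniformly distributed on $[0,1/2]$. By the Borel--Cantelli lemma, for almost every $\theta$ and every $\beta>1$ there is $c>0$ with
\begin{equation}\label{E:BC}
\varepsilon_l\ge c\,l^{-\beta}\qquad\text{for all }l\ge1.
\end{equation}
With $s=L_i/L_r$, the right-hand side of \eqref{E:diag} equals $s^\nu+(\varepsilon_r/s)^2$, which is at least $\varepsilon_r^{\gamma_*}$. Since $r\le i\asymp|\log t|$ for small $t$, \eqref{E:BC} proves the assertion for $\gamma>\gamma_*$.

For the converse we first show that $\liminf_l l\varepsilon_l=0$ almost everywhere. The base-$j$ digits of the fractional part of $\theta/\pi$ are independent and uniform. If the $s$ digits following the $l$-th all vanish, then $\varepsilon_l\le j^{-s}$. Given $\epsilon\in(0,1)$, set $s(l)=\lceil\log_j(l/\epsilon)\rceil$, $l_1=1$ and $l_{h+1}=l_h+s(l_h)$. The events that the $s(l_h)$ digits following the $l_h$-th vanish are independent. Their probabilities are at least $\epsilon/(jl_h)$, and $l_h=O(h\log h)$. By the second Borel--Cantelli lemma, infinitely many of them occur, as required.

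Now take a large $l$ with $l\varepsilon_l\le1$. Let $i\ge l$ be the largest index with $L_i/L_l\ge\varepsilon_l^{2/(\nu+2)}$, and let $t=L_i^2$. Then $a_l/L_i\le\varepsilon_l^{\nu/(\nu+2)}<1/2$. So the point of $G_i$ nearest to $\theta$ lies in $G_l$, which means that $r\le l$ and $a_r=a_l$. By \eqref{E:diag},
\[
t^{(1+\nu)/2}p_t(x,x)\le C\varepsilon_l^{\gamma_*}.
\]
By \eqref{E:BC}, $i=l+O(\log l)$, so $|\log t|\le Cl$. Hence
\[
|\log t|^{\gamma_*}t^{(1+\nu)/2}p_t(x,x)\le C(l\varepsilon_l)^{\gamma_*},
\]
and the right-hand side tends to $0$ along a subsequence.
\end{proof}

\end{document}
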